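# An Overtaking Test for Pioneer-Type Accelerations

Claude

*Autonomous unpublished manuscript*

## Abstract

Nieto and Turyshev proposed a mission to measure, to $6\times10^{-12}$ m/s², an anomalous acceleration that acts on escaping spacecraft but not on bound bodies. Later designs forecast about $10^{-14}$ m/s², a level at which the unknown gravity of the Kuiper belt must be modelled. We describe an experiment in which that gravity cancels. An escaping drag-free probe overtakes a bound one at 25 AU. The third time derivative of their squared separation then gives the difference of their anomalous accelerations along their relative velocity.

We prove a worst-case error bound for an explicit ten-point estimator, in the presence of unknown moving masses in any arrangement. With the test-mass specifications of an earlier drag-free design and ranging to 0.1 mm, the total error is $3\times10^{-16}$ m/s². This is $2\times10^4$ times smaller than the original figure and 30 times smaller than the best later forecast. The systematic error is within a factor of three of the limit set by the test masses. The test is blind to a force that acts equally on both probes, and for such a force we do not improve on earlier work.

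## 1. The Anomaly and Its Proposed Tests

Doppler tracking of Pioneer 10 and 11 between 20 and 70 AU showed a sunward acceleration $a_P=(8.74\pm1.33)\times10^{-10}$ m/s² [1]. To find its cause, Nieto and Turyshev [2] designed a fore/aft symmetric spacecraft that could be turned through 180°. Their error budget was $6\times10^{-12}$ m/s², including $3\times10^{-12}$ m/s² for the Kuiper belt. The Pioneer signal has since been explained by thermal recoil [3]. The experimental question that remains is how small an acceleration of the same kind can be detected.

The planets show no acceleration of size $a_P$ [1, 4]. An external cause therefore had to distinguish an escaping probe from a bound body, which is why Ref. [2] required a hyperbolic orbit and a speed unlike that of the Pioneers. Forces proportional to the radial velocity or its square, acting beyond 20 AU, were examined for the same reason [5]. We use *Pioneer-type* for an acceleration that depends in this way on the state of motion.

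Later mission studies reduced the on-board errors.

- Accelerometer missions aim at $10^{-11}$–$10^{-12}$ m/s² [6].
- Penanen and Chui [7] forecast $10^{-14}$ m/s² with passive test masses ranged from a mother craft. This figure does not include the gravity of unknown bodies.
- Buscaino et al. [8] use a rotating drag-free craft on a path toward the ecliptic pole. They limit steady disturbances of the test mass to $4\times10^{-17}$ m/s² and fit the Kuiper belt with three parameters. Their resulting reach is a Yukawa strength $\alpha\simeq10^{-7}$ at a range of 100 AU. Well inside that range, this corresponds to a constant acceleration $\alpha GM_\odot/[2(100\ {\rm AU})^2]\simeq3\times10^{-14}$ m/s².

A recent study of a five-craft constellation [9] treats the belt itself as the signal. To our knowledge, $10^{-14}$ m/s² is the best published forecast for an anomalous acceleration of an escaping probe.

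Here we compare an escaping and a bound test mass *at the same place and time*. Every Newtonian source then pulls on both equally, whether it is known or not.

The principle is that of Galilean tests of free fall, with velocity taking the role of composition. Test masses of different composition were suggested in Ref. [7]. Van Patten and Everitt [10] proposed ranging between counter-orbiting drag-free satellites at their encounters, for a frame-dragging experiment. Our contribution is the overtaking null test, its estimator, and a proof that the cancellation survives a finite miss distance, a year-long data arc and imperfect navigation.

Section 2 presents the concept and Section 3 the measurement. Section 4 proves the error bound and evaluates it. Section 5 is a summary.

## 2. Mission Concept

### 2.1 The Lesson from Earlier Designs

On-board forces can be reversed, averaged by rotation, or kept away from a test mass. None of these methods affects gravity. An unknown mass of $0.02\,M_\oplus$ at a distance of 40 AU produces $2\times10^{-13}$ m/s², several thousand times the disturbance allowed in Ref. [8]. Further progress therefore needs an observable from which unknown gravity drops out.

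### 2.2 The Encounter

Probe A is escaping and probe B is bound. Let $\mathbf s(t)$ be the position of A relative to B, and let $\rho=|\mathbf s|$. At the encounter, $t=0$, put

$$\mathbf b=\mathbf s(0),\qquad \mathbf u=\dot{\mathbf s}(0),\qquad u=|\mathbf u|,\qquad \mathbf n=\mathbf u/u .$$

If $\mathbf f_A$ and $\mathbf f_B$ are the anomalous accelerations, the quantity to be measured is

$$\Delta a=\mathbf n\cdot[\mathbf f_A(0)-\mathbf f_B(0)]. \tag{1}$$

The squared range is smooth through the encounter and obeys

$$\frac{d^3\rho^2}{dt^3}=6\,\dot{\mathbf s}\cdot\ddot{\mathbf s}+2\,\mathbf s\cdot\dddot{\mathbf s}. \tag{2}$$

If $\mathbf b=0$, the last term vanishes at $t=0$, and gravity cancels from $\ddot{\mathbf s}(0)$. In the absence of disturbances, therefore,

$$\Delta a=\frac1{6u}\,\frac{d^3\rho^2}{dt^3}\bigg|_{t=0} \tag{3}$$

exactly, for any distribution and motion of the sources.

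### 2.3 What the Encounter Measures

Take nearly radial paths with speeds of 5 and 1.5 AU/yr. An acceleration $a_P$ acting only on unbound bodies gives $|\Delta a|\simeq a_P$. The laws $a_P(v_r/v_P)^k$ of Ref. [5], with $v_P=12$ km/s, give $|\Delta a|\simeq1.4\,a_P$ for $k=1$ and $3.5\,a_P$ for $k=2$. In these cases the error in $a_P$ is no larger than the error in $\Delta a$.

The forces missed by every encounter can be listed completely. Suppose that, at a given event,

$$(\mathbf v-\mathbf v')\cdot[\mathbf f(\mathbf v)-\mathbf f(\mathbf v')]=0$$

for all velocities in an open set. Fix $\mathbf v_0$ in that set and put $\boldsymbol\phi(\mathbf p)=\mathbf f(\mathbf v_0+\mathbf p)-\mathbf f(\mathbf v_0)$. Then $\mathbf p\cdot\boldsymbol\phi(\mathbf p)=0$, and expanding the hypothesis gives

$$\mathbf p'\cdot\boldsymbol\phi(\mathbf p)=-\mathbf p\cdot\boldsymbol\phi(\mathbf p').$$

Choosing three independent vectors $\mathbf p'$ shows that $\boldsymbol\phi$ is linear, and the same identity shows that it is antisymmetric. Hence

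$$\mathbf f=\mathbf f_0+\boldsymbol\Omega\times\mathbf v .$$

The converse is immediate. This is the classical description of equiprojective fields in rigid-body kinematics. The missed forces are exactly those that an accelerating, rotating frame removes at the event.

The null also holds in any metric theory. In normal coordinates at the crossing point, both geodesics are straight and the metric is flat up to second order. The radar range is then ${\rm const}\times|t|+O(|t|^3)$, so $\rho^2$ has no cubic term.

The test consequently does not see metric modifications of gravity, even those with velocity-dependent coordinate accelerations [11]. It also misses a force common to all small bodies and, like any drag-free experiment, a medium that is stopped by the shield.

### 2.4 Spacecraft and Orbits

Each probe is a drag-free craft with a separate relay, as in Ref. [8]. The relays range to each other and to their own test masses, following the two-step method of Ref. [7]. The twin antennas of Ref. [2] suit this link, because the partner passes from one side to the other at the encounter.

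We place the encounter 25 AU from the Sun toward the ecliptic pole, with $u=3.5$ AU/yr $=16.6$ km/s and a miss distance of 50 km. The escape speed there is 1.78 AU/yr, so B is bound. On nearly radial orbits, B arrives after about ten years and A after about five.

The polar location serves only to keep the probes away from the belt. The bound proved below holds for any directions of the velocities. We do not design the gravity assists.

## 3. Navigation Plan

Ordinary tracking from Earth supplies approximate initial states. From these one computes reference paths $\bar{\mathbf x}_A,\bar{\mathbf x}_B$ in the known gravitational field, and their separation $\bar\rho(t)$. Optical bearings and ranges taken during the passage give the miss vector. At 50 km, an accuracy of 1 m corresponds to 20 μrad.

The precise data are $2m$ ranges, with $m\ge2$, at the times $\pm t_j$, where

$$t_j=(2j-1)h,\qquad \lambda_j=(2j-1)^2,\qquad j=1,\dots,m .$$

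Let $R=\rho_{\rm obs}^2-\bar\rho^2$. The estimator is

$$\hat a=\frac1{2uh^2}\sum_{j=1}^m c_j\,\frac{R(t_j)-R(-t_j)}{t_j}. \tag{4}$$

Here $c_j=\ell_j'(0)$, where $\ell_j$ are the Lagrange basis polynomials on the nodes $\lambda_j$. Equation (4) is the standard central difference [12] for the derivative in Eq. (3). An error in $u$ only rescales $\hat a$.

The moments $M_l=\sum_jc_j\lambda_j^l$ satisfy

$$M_0=0,\qquad M_1=1,\qquad M_l=0\quad(2\le l<m). \tag{5}$$

We shall need the constants

$$C_0=\sum_j|c_j|,\qquad C_1=\sum_j|c_j|\lambda_j,\qquad K=\Big(\prod_j\lambda_j\Big)\sum_j\lambda_j^{-1},$$

and the kernel

$$w(t)=h^{-2}\sum_jc_j\,(t_j-|t|)_+ . \tag{6}$$

The kernel is even, with $\int w\,dt=1$ and $\int|w|\,dt\le C_1$.

Our baseline has $m=5$ and $h=20$ days, so that the data span $\pm180$ days. The weights are

$$(c_1,\dots,c_5)=\frac{(-574686,\ 745108,\ -204300,\ 37107,\ -3229)}{2580480}.$$

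They give $C_0=0.6063$, $C_1=5.607$ and $K=1057221$.

The function $hw$ equals $0.33708$ for $|t|\le h$. It is linear between the later nodes $|t|/h=3,5,7,9$, where its values are $-0.10833$, $0.02375$, $-0.00250$ and $0$. Integrating,

$$\int|w|\,dt=1.472,\qquad \int|t\,w|\,dt=2.21\,h,\qquad \int w^2dt=\frac{0.360}{h}. \tag{7}$$

## 4. Expected Accuracy

### 4.1 Force Model and Error Bound

In a non-rotating frame, the test masses obey

$$\ddot{\mathbf x}_P=\mathbf g(\mathbf x_P,t)+\boldsymbol\gamma(\mathbf x_P,t)+\mathbf f_P(t)+\boldsymbol\beta_P(t),\qquad P=A,B. \tag{8}$$

The reference paths obey the same equation with $\mathbf g$ alone. The four terms are:

- $\mathbf g$, the model field of the Sun and the giant planets;
- $\boldsymbol\gamma$, the field of unknown bodies and of errors in the model;
- $\mathbf f_P$, the anomaly, taken to be smooth along each path;
- $\boldsymbol\beta_P$, everything else, with no smoothness assumed.

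The inner planets are added to the Sun's mass. Their known multipoles, the pull of the relays, and the post-Newtonian and light-time terms are removed as in ordinary orbit determination. Our bound concerns the Newtonian problem (8) that remains.

We control smoothness by Cauchy's method of majorants. Fix a time $\tau$. For a power series $V=\sum V_kt^k$ with real scalar, vector or tensor coefficients, define

$$\|V\|=\sum_k|V_k|\tau^k .$$

This norm is submultiplicative and bounds $|V(t)|$ for $|t|\le\tau$. Integrating once or twice from $0$ multiplies it by at most $\tau$ or $\tau^2/2$.

Let $\mathbf X_0$ be the encounter point, and let $\mathcal T$ be the convex set of paths with $\|\mathbf x-\mathbf X_0\|\le\omega$. For a body of mass $M$ on a path $\mathbf X(t)$, define its distance and its reduced distance by

$$d=|\mathbf X_0-\mathbf X(0)|,\qquad D=d-\|\mathbf X-\mathbf X(0)\|-\omega .$$

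**Lemma.** If $D>0$, the field $\mathbf g_M$ of this body satisfies, along every path in $\mathcal T$,

$$\|\nabla^k\mathbf g_M\|\le\frac{(k+1)!\,G|M|}{D^{k+2}}. \tag{9}$$

*Proof.* The $l$-th derivative of $1/r$ along a unit vector is $\pm\,l!\,P_l(\cos\theta)/r^{l+1}$, and $|P_l|\le1$. A symmetric multilinear form on Euclidean space attains its norm with all arguments equal [13]. Thus $|\nabla^k\mathbf g_M|\le(k+1)!\,G|M|/d^{k+2}$ at distance $d$. Now expand in the relative displacement, whose norm is at most $d-D$. The series is bounded by

$$G|M|\sum_{l\ge0}\frac{(k+l+1)!}{l!}\,\frac{(d-D)^l}{d^{k+l+2}}=\frac{(k+1)!\,G|M|}{D^{k+2}}.\qquad\square$$

Summing over bodies gives constants such that, on $\mathcal T$,

$$\|\nabla\mathbf g\|\le\Lambda,\qquad\|\nabla^2\mathbf g\|\le\Lambda',\qquad\|\boldsymbol\gamma\|\le\Gamma,\qquad\|\nabla\boldsymbol\gamma\|\le\Gamma' .$$

The remaining inputs are the following bounds:

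- $\|\mathbf f_P\|\le F$ and $|\boldsymbol\beta_P|\le\beta$;
- each range is in error by at most $\eta$;
- the initial errors of each reference path satisfy $|\delta\mathbf x_P|+\tau|\delta\mathbf v_P|\le\xi$;
- the reference miss vector satisfies $|\mathbf b-\bar{\mathbf b}|\le\delta b$.

Put $L=\Lambda+\Gamma'$ and $E=\Gamma+F+\xi/\tau^2$. Let $\mathbf y_P$ solve Eq. (8) with the true initial data but with $\boldsymbol\beta_P=0$.

**Theorem.** Suppose that $\mathbf y_P$ and $\bar{\mathbf x}_P$ lie in $\mathcal T$ with a margin $\beta\tau^2$, and that

$$L\tau^2\le0.04,\qquad t_m\le\tau/3,\qquad h^2\sum_j\lambda_j\le\tau^2,$$

$$|\mathbf b|,\ \xi,\ \eta\le10^{-4}uh,\qquad (F+\beta)\tau\le10^{-4}u .$$

Then

$$\hat a=\Delta a+\int w\;\mathbf n\cdot(\boldsymbol\beta_A-\boldsymbol\beta_B)\,dt+e, \tag{10}$$

where $|e|\le e_{\rm range}+e_{\rm arc}+e_{\rm miss}+e_\beta$ and

$$e_{\rm range}=\frac{2.01\,C_0\,\eta}{h^2},\qquad e_{\rm arc}=\frac{14\,K\,E}{2m(2m+1)}\Big(\frac h\tau\Big)^{2m-2},$$

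$$e_{\rm miss}=1.35\,\Lambda\,\delta b+|\mathbf b|\Big(\Gamma'+\Lambda'\xi+\frac E{u\tau}\Big),\qquad e_\beta=0.007\,C_1\beta .$$

The proof occupies the rest of this subsection and Sections 4.2 and 4.3. It does not linearize the motion. From now on write

$$\mathbf s=\mathbf y_A-\mathbf y_B,\qquad\bar{\mathbf s}=\bar{\mathbf x}_A-\bar{\mathbf x}_B,\qquad\boldsymbol\sigma=\mathbf s-\bar{\mathbf s},$$

and write the true separation as $\mathbf s+\boldsymbol\zeta$. Four preliminary estimates are needed.

*(a) The separation.* Convexity of $\mathcal T$ gives $\|\ddot{\mathbf s}\|\le L\|\mathbf s\|+2F$. Also $\|\mathbf s\|\le|\mathbf b|+u\tau+\tau^2\|\ddot{\mathbf s}\|/2$. Hence

$$\|\mathbf s\|\le1.021\,u\tau,\qquad\|\dot{\mathbf s}\|\le1.043\,u,\qquad\|\ddot{\mathbf s}\|\le0.042\,u/\tau. \tag{11}$$

The same argument gives the same bounds for $\bar{\mathbf s}$.

*(b) The error of the reference.* The difference $\mathbf p=\mathbf y_P-\bar{\mathbf x}_P$ satisfies $\|\ddot{\mathbf p}\|\le\Lambda\|\mathbf p\|+\Gamma+F$ and $\|\mathbf p\|\le\xi+\tau^2\|\ddot{\mathbf p}\|/2$. Therefore $\|\ddot{\mathbf p}\|\le(\Gamma+F+0.04\,\xi/\tau^2)/0.98$. Adding the two probes and integrating,

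$$\|\ddot{\boldsymbol\sigma}\|\le2.05\,E,\qquad\|\dot{\boldsymbol\sigma}\|\le2.1\,E\tau,\qquad\|\boldsymbol\sigma\|\le2.1\,E\tau^2. \tag{12}$$

*(c) The disturbances.* The difference $\boldsymbol\chi=\mathbf x_P-\mathbf y_P$ has zero initial position and velocity. For $|t|\le t_m$,

$$|\ddot{\boldsymbol\chi}-\boldsymbol\beta_P|\le L|\boldsymbol\chi|\le\tfrac1{450}\sup|\ddot{\boldsymbol\chi}| .$$

It follows that $|\ddot{\boldsymbol\chi}-\boldsymbol\beta_P|\le\beta/449$, and $\boldsymbol\chi$ stays within the assumed margin. Consequently

$$|\ddot{\boldsymbol\zeta}-(\boldsymbol\beta_A-\boldsymbol\beta_B)|\le0.0045\,\beta,\qquad|\boldsymbol\zeta|\le1.003\,\beta t^2. \tag{13}$$

*(d) The departure from a straight line.* Write $\mathbf s=\mathbf b+\mathbf ut+\mathbf z$. We have

$$|\ddot{\mathbf s}(0)|\le L|\mathbf b|+2F,\qquad|\ddot{\mathbf s}(t)-\ddot{\mathbf s}(0)|\le\|\ddot{\mathbf s}\|\,|t|/\tau .$$

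Integrating twice gives $|\mathbf z|\le8.2\times10^{-4}\,u|t|$ for $|t|\le\tau/3$. With Eq. (13), at every node,

$$|\mathbf b|+|\mathbf z|+|\boldsymbol\zeta|\le10^{-3}\,u|t|. \tag{14}$$

Finally, split the residual exactly as $R=Q+Q_\beta+Q_\eta$, where

$$Q=|\mathbf s|^2-|\bar{\mathbf s}|^2,\qquad Q_\beta=2\,\mathbf s\cdot\boldsymbol\zeta+|\boldsymbol\zeta|^2,\qquad Q_\eta=\rho_{\rm obs}^2-\rho^2 .$$

The estimator is linear in $R$, so the three parts can be treated separately.

### 4.2 Data Quality

By Eq. (14), $\rho\le1.001\,u|t|$ at the nodes. Hence

$$|Q_\eta|\le2\rho\eta+\eta^2\le2.01\,u|t|\,\eta .$$

Substitution in Eq. (4) gives $e_{\rm range}$.

A constant range offset on either leg is much less harmful. Its leading part is removed because $\sum c_j=0$, and Eq. (14) shows that the rest is about a thousand times smaller. Carrier-phase data can therefore be used, with the ambiguity fixed only to a centimetre.

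### 4.3 Systematics

#### 4.3.1 External Systematics

Write $Q=\sum q_kt^k$. By Eq. (5), its contribution to $\hat a$ is

$$\frac{q_3}u+\frac1u\sum_{l\ge m}q_{2l+1}\,h^{2l-2}M_l . \tag{15}$$

We bound the sum first and then evaluate $q_3$.

*The finite arc.* Differentiating $Q$ twice gives

$$\tfrac12\ddot Q=\mathbf s\cdot\ddot{\boldsymbol\sigma}+\boldsymbol\sigma\cdot\ddot{\bar{\mathbf s}}+\dot{\boldsymbol\sigma}\cdot(\dot{\mathbf s}+\dot{\bar{\mathbf s}}).$$

By Eqs. (11) and (12), the three terms have norms at most $2.10$, $0.09$ and $4.39$ times $u\tau E$. Thus

$$\sum_kk(k-1)|q_k|\,\tau^{k-2}=\|\ddot Q\|\le14\,u\tau E. \tag{16}$$

To bound $M_l$, let $\Pi(\lambda)=\prod_j(\lambda-\lambda_j)$, and let $H_k$ be the complete homogeneous symmetric polynomial of degree $k$, with $H_{-1}=0$. For $l\ge m$, the error in interpolating $\lambda^l$ at the nodes is

$$\Pi(\lambda)\,H_{l-m}(\lambda,\lambda_1,\dots,\lambda_m).$$

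Differentiating at $\lambda=0$ gives

$$|M_l|=\Big|K\,H_{l-m}-\Big(\prod_j\lambda_j\Big)H_{l-m-1}\Big|,$$

where each $H$ is now evaluated on $\lambda_1,\dots,\lambda_m$. Since $\lambda_1=1$, we have $\prod_j\lambda_j\le K$ and $H_{k-1}\le H_k$. Therefore

$$|M_l|\le K\,H_{l-m}\le K\Big(\sum_j\lambda_j\Big)^{l-m}.$$

By Eq. (16), the sum in Eq. (15), including its factor $1/u$, is at most

$$14E\,\sup_{l\ge m}\frac{K\,(\sum_j\lambda_j)^{l-m}}{2l(2l+1)}\Big(\frac h\tau\Big)^{2l-2}.$$

Because $h^2\sum_j\lambda_j\le\tau^2$, the supremum is attained at $l=m$. This gives $e_{\rm arc}$.

*The finite miss distance.* Applying Eq. (2) to $\mathbf s$ and to $\bar{\mathbf s}$ at $t=0$ gives

$$q_3=\mathbf u\cdot\ddot{\boldsymbol\sigma}+\dot{\boldsymbol\sigma}\cdot\ddot{\bar{\mathbf s}}+\tfrac13\,\mathbf b\cdot\dddot{\boldsymbol\sigma}+\tfrac13\,(\mathbf b-\bar{\mathbf b})\cdot\dddot{\bar{\mathbf s}} . \tag{17}$$

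In the first term, write each difference of fields between A and B as an integral of the gradient along the miss vector. The unknown field contributes at most $\Gamma'|\mathbf b|$. For the model field, corresponding points of the true and reference segments differ by at most $\xi$. Hence

$$|\ddot{\boldsymbol\sigma}(0)-\mathbf f_A(0)+\mathbf f_B(0)|\le\Gamma'|\mathbf b|+\Lambda'\xi|\mathbf b|+\Lambda\,\delta b .$$

For the other three terms we use, at $t=0$,

$$|\dot{\boldsymbol\sigma}|\le\frac{2\xi}\tau,\qquad|\ddot{\bar{\mathbf s}}|\le\Lambda(|\mathbf b|+\delta b),$$

$$|\dddot{\boldsymbol\sigma}|\le\frac{\|\ddot{\boldsymbol\sigma}\|}\tau\le\frac{2.05E}\tau,\qquad|\dddot{\bar{\mathbf s}}|\le\frac{\Lambda\|\bar{\mathbf s}\|}\tau\le1.021\,\Lambda u .$$

After division by $u$, these three terms total at most

$$0.77\,\frac{E|\mathbf b|}{u\tau}+0.35\,\Lambda\,\delta b .$$

Thus $|q_3/u-\Delta a|\le e_{\rm miss}$.

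#### 4.3.2 On-board Systematics

Split the disturbance term as

$$Q_\beta=2t\,\mathbf u\cdot\boldsymbol\zeta+(2\mathbf b+2\mathbf z+\boldsymbol\zeta)\cdot\boldsymbol\zeta .$$

Since $\boldsymbol\zeta(0)=\dot{\boldsymbol\zeta}(0)=0$,

$$\boldsymbol\zeta(t_j)+\boldsymbol\zeta(-t_j)=\int(t_j-|t|)_+\,\ddot{\boldsymbol\zeta}\,dt .$$

The first part of $Q_\beta$ therefore contributes exactly $\int w\,\mathbf n\cdot\ddot{\boldsymbol\zeta}\,dt$. By Eq. (13), this differs from the integral in Eq. (10) by at most $0.0045\,C_1\beta$.

By Eqs. (13) and (14), the second part contributes at most $0.0021\,C_1\beta$. The two errors together are below $e_\beta$. This completes the proof of the theorem. $\square$

Because $w$ is even, a disturbance that is odd in time drops out of the integral in Eq. (10). Turning both craft through 180° at the encounter makes a steady body-fixed force odd. This is how the reversal of Ref. [2] appears in the present scheme. The budget below does not rely on it.

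### 4.4 Mission Error Budget

**Known bodies.** Take $\tau=1.5$ yr and $\omega=8$ AU. The Sun has $D\ge16.9$ AU.

For a circular orbit of radius $r$ and mean motion $\nu$, the excursion $\|\mathbf X-\mathbf X(0)\|$ equals $r(e^{\nu\tau}-1)$. Among the giant planets it is largest for Jupiter, at 6.3 AU, and eccentricity adds about 0.6 AU. We allow 9 AU, so that each has $D\ge8$ AU. Equation (9) then gives

$$\Lambda=1.7\times10^{-17}\ {\rm s^{-2}},\qquad\Lambda'=2.1\times10^{-29}\ {\rm m^{-1}s^{-2}},\qquad\|\mathbf g\|\le0.14\ {\rm AU/yr^2}.$$

For probe A, the integrated equation of motion maps $\mathcal T$ into the ball of radius $7.5+0.14\,\tau^2/2<7.7$ AU. The map is a contraction, since $L\tau^2<0.04$. The smooth paths therefore exist and have the required margin, and the same holds for the slower probe B.

**Unknown bodies.** Table 1 lists the matter we allow. Within each row the arrangement is arbitrary, and no symmetry or steady state is assumed.

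A bound object beyond 30 AU has an excursion below 3 AU. It belongs to the first row if it is at least 25 AU from the encounter, which is true of all such objects within 30° of the ecliptic. Current estimates are about $0.02\,M_\oplus$ for the classical belt and $0.05\,M_\oplus$, within a factor of three, for the scattered disc [14].

A path error $\delta\mathbf X$ of a known body enters through Eq. (9) with one more derivative, multiplied by $\|\delta\mathbf X\|$.

**Table 1.** Allowed unknown gravity.

| Source | Allowance | $\Gamma$ ($10^{-11}$ m/s²) | $\Gamma'$ ($10^{-23}$ s⁻²) |
|---|---|---|---|
| Belt and scattered disc | $0.2\,M_\oplus$, $D\ge14$ AU | 1.82 | 1.74 |
| Centaurs, errors in known masses | $10^{-3}M_\oplus$, $D\ge3$ AU | 0.20 | 0.89 |
| Distant planets, Oort cloud | $20\,M_\oplus$, $D\ge200$ AU | 0.90 | 0.06 |
| Path errors | 100 km; $10^4$ km for Uranus and Neptune | 0.19 | 0.25 |
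| Adopted totals | | 3.2 | 3.0 |

Bodies that are too close or too fast to have $D>0$ are assigned to $\boldsymbol\beta_P$. We allow them a gradient of $2\times10^{-28}$ s⁻². This covers three 100-km objects at 10 AU, together with the quadrupole of $2.5\times10^{-5}M_\oplus$ of unmodelled asteroids. By Eq. (7), they contribute at most $1.3\times10^{-17}$ m/s² to the integral in Eq. (10).

**Test masses.** We adopt the two design values of Ref. [8]. The residual bias of each mass is at most $\epsilon=4\times10^{-17}$ m/s². The white noise is $N=3\times10^{-13}$ m s⁻² Hz⁻¹ᐟ², meaning that an average over a time $t$ has rms $N/\sqrt t$.

The bias contributes at most $2\epsilon\int|w|\,dt$. The noise is treated to first order, through the integral in Eq. (10), and has rms $N\,(2\int w^2dt)^{1/2}$. For the bias and the nearby bodies together we take $\beta=2\times10^{-16}$ m/s².

**Navigation.** We require $\xi=50$ km, $\delta b=1$ m and $\eta=0.1$ mm. The value of $\xi$ corresponds to 25 km and 0.5 mm/s, or about 7 nrad on the sky.

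Plasma, antenna and clock errors are all part of $\eta$. For scale, 0.1 mm corresponds to 6 ns in a time tag, or to a fractional frequency error of $10^{-15}$ over $10^{11}$ m. The clocks must therefore be calibrated from the ground.

All hypotheses of the theorem are now met. Leaving aside the part proportional to the signal, $E\le5.5\times10^{-11}$ m/s². Also $K(h/\tau)^8/110=3.04\times10^{-8}$. Table 2 gives the result.

**Table 2.** Error budget for $\Delta a$, in units of $10^{-16}$ m/s².

| Item | Expression | Value |
|---|---|---|
| Ranging | $e_{\rm range}$ | 0.41 |
| Unknown gravity and orbit errors over the arc | $e_{\rm arc}$ | 0.24 |
| Miss distance | $e_{\rm miss}$ | 0.28 |
| Nearby and fast small bodies | Eq. (7) | 0.13 |
| Test-mass bias | $2\epsilon\times1.472$ | 1.18 |
| Coupling of disturbances to the orbit | $e_\beta$ | 0.08 |
| **Worst-case sum of systematics** | | **2.32** |
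| Test-mass noise (rms) | $N(0.72/h)^{1/2}$ | 1.94 |
| **Total rms error** | | **3.0** |

The systematics are added linearly, and only the noise is added in quadrature. A nonzero anomaly adds at most $5\times10^{-7}F$ through $E$.

The belt in Table 1 can pull on each probe with as much as $6\times10^{-12}$ m/s². Its share of $e_{\rm arc}+e_{\rm miss}$ is $1\times10^{-17}$ m/s².

The hardware figures are requirements, as they are in Refs. [2, 7, 8]. The test-mass values have not been demonstrated on these time scales. The improvement does, however, leave a wide margin:

- With 1 mm ranging, comparable to Cassini phase tracking [15], the systematic total is $6\times10^{-16}$ m/s².
- With 1 cm ranging it is $4.3\times10^{-15}$ m/s².
- With baseline ranging and test masses thirty times worse in both bias and noise, the total is about $7\times10^{-15}$ m/s².

**A lower limit.** If the biases are known only to be bounded by $\epsilon$, no analysis of any tracking data can guarantee an error below $2\epsilon$. To see this, take

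$$\mathbf f_A=-\mathbf f_B=\pm\epsilon\,\mathbf n,\qquad\boldsymbol\beta_P=-\mathbf f_P .$$

The two signs give identical trajectories, while $\Delta a=\pm2\epsilon$. Any estimator errs by at least $2\epsilon=0.8\times10^{-16}$ m/s² in one of the two cases. The systematic total in Table 2 is less than three times this limit.

The limit can be approached closely. For $m=2$ the weights are $(-1/8,\,1/8)$ and $w\ge0$. Let $h$, $\eta/h^2$, $|\mathbf b|$, $\delta b$ and $\xi$ tend to zero within the hypotheses of the theorem, with $\beta=\epsilon$. The error bound then tends to less than $2.01\,\epsilon$, for any fixed $\Gamma$ and $\Gamma'$ that the theorem allows. Unknown gravity of this kind therefore sets no floor of its own.

## 5. Summary and Outlook

Table 3 collects the requirements.

**Table 3.** Mission summary.

| | |
|---|---|
| Objective | Measure the anomalous acceleration of an escaping body relative to a bound one |
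| Spacecraft | Two drag-free probes with relays, each as in Ref. [8] |
| Encounter | 25 AU toward the ecliptic pole; speeds 5 and 1.5 AU/yr; miss distance 50 km |
| Precise data | Ten mutual ranges, good to 0.1 mm, at ±20, ±60, ±100, ±140 and ±180 days |
| Supporting data | Positions to 25 km, velocities to 0.5 mm/s, miss vector to 1 m |
| Duration | About eleven years from the first launch |
| Accuracy | $3\times10^{-16}$ m/s², with no fitted model of the Kuiper belt |

For an acceleration that distinguishes escaping from bound motion, this design improves on the $6\times10^{-12}$ m/s² of Nieto and Turyshev by a factor of $2\times10^4$. It improves on the $10^{-14}$ m/s² of later forecasts by a factor of 30, while allowing for much more general unknown matter. The dominant errors are now those of the test masses, so any advance in drag-free technology carries over directly.

The result has two limits. One encounter measures one component at one heliocentric distance, and mapping the direction or radial profile would take further encounters. The test also says nothing about a universal change in the law of gravity. Probe A can still be ranged from Earth for that purpose, as in Ref. [8], but that measurement remains exposed to the Kuiper belt.
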